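\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exmp}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\s}{\Sigma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dH}{\operatorname{dist}_{\mathbb H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Topological rigidity of the unfoldings of a generic\\ fold-fold singularity}
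\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study one-parameter families of Filippov systems on the sphere that pass through a generic invisible fold-fold singularity. Near the singularity, such families have finitely many weak topological types. We exhibit an open set of families whose global classification is instead rigid. If two nearby families in this set are weakly equivalent, they have the same ratio between the curvatures of the two folds. If this ratio is irrational, the two bifurcating systems are equivalent by a map that is differentiable along the discontinuity curve. Hence generic one-parameter families of Filippov systems can have functional moduli and, unlike generic one-parameter families of smooth vector fields on the sphere, need not be structurally stable. We also show that the curvature ratio is an invariant of every local pseudo-Hopf bifurcation, for equivalences that are continuous in the parameter.
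\end{abstract}

\section{Introduction}

This paper concerns the topological classification of one-parameter families of Filippov systems with a generic fold-fold singularity, when the whole phase space is taken into account.

The bifurcation theory of Filippov systems has been built on the model of the smooth one. Structural stability in dimension two was studied in \cite{Fil88,BPS01}. Its relation with regularization was studied by Sotomayor and Teixeira \cite{ST98}, who work on the sphere. The next step is the classification of generic one-parameter families. A catalogue of their local and global bifurcations was given in \cite{KRG03}, and normal forms of low codimension were analyzed in \cite{GST11}. Bonet-Reves, Larrosa and M-Seara \cite{BLS18} proved that the systems with a generic fold-fold singularity form a submanifold of codimension one, and classified their local unfoldings into finitely many types. The notion used there is \emph{weak equivalence}: after a change of parameter the systems are topologically equivalent one by one, and no continuity of the equivalence in the parameter is required.

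The natural goal of this program is a global theorem. For smooth vector fields on the sphere such a theorem exists: generic one-parameter families are weakly structurally stable (see \cite{GIS19} and the references there). Numerical moduli were found in families with three parameters, and functional moduli in families with six \cite{IKS18} and then five \cite{GK20}, for equivalences with a mild continuity requirement.

We prove that the global theorem is false for Filippov systems, and that functional moduli appear with one parameter. We consider systems $Z=(X,Y)$ on the sphere in which $X$ and $Y$ have no zeros and have two invisible folds each. The only degeneracy is a generic fold-fold point, which attracts the orbits leaving an escaping arc. These systems form an open subset $\F$ of the fold-fold submanifold. To each of them we associate a number $\kappa$, which compares the curvatures of the two folds, and a smooth function $\iota$ of one variable. Up to the position of finitely many pseudo-equilibria, $\iota$ is a complete invariant for equivalences that are $C^1$ along the discontinuity curve. It is a version of Mather's invariant of an interval diffeomorphism (see \cite{Yoc95}).

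Our main result, Theorem \ref{thm:main}, says that the weak topological class of a generic unfolding of $Z$ determines $\kappa$ and, if $\kappa$ is irrational, also $\iota$, among all systems near $Z$. Thus the weakest of the usual equivalences between families forces a differentiable equivalence between the bifurcating systems. Theorem \ref{thm:moduli} shows that $\kappa$ and $\iota$ can be varied freely, so that no unfolding of a system in $\F$ is structurally stable. It also shows that a fixed system with $\kappa\ne1/2$ has no versal one-parameter unfolding. These are global phenomena, compatible with the local classification of \cite{BLS18}. The number $\kappa$ has a local meaning too: by Theorem \ref{thm:local}, the weak equivalences between pseudo-Hopf bifurcations in \cite{BLS18} cannot in general be chosen continuous in the parameter.

We now compare these results with the closest earlier ones. An equivalence must preserve the chains of orbit arcs joined at sliding and escaping points, and these chains can be recurrent \cite{Fil88,BPS01}. In our families they are described by a circle diffeomorphism. Shilin \cite{Shi26} has shown that families of circle diffeomorphisms with non-constant rotation number are not weakly structurally stable. This makes instability plausible here, but it does not give rigidity. Moduli and rigidity are well known for unfoldings of parabolic points when the equivalence is \emph{continuous} in the parameter \cite{MP81,NPT83,Rib12}, and Theorem \ref{thm:local} follows that line of argument. Theorem \ref{thm:main} assumes no such continuity and needs another method. In dimension three, individual fold-fold singularities can have moduli \cite{GT17}.

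The method is the following. On one side of the bifurcation a sliding arc with a pseudo-node appears. When the return map has irrational rotation number, the position of the pseudo-node with respect to the invariant measure is a topological invariant. As the parameter tends to zero, these invariants converge to a function $\Theta(\rho)$ of an irrational number $\rho$. We show that, on a set of positive measure, $\Theta$ is the boundary value of a holomorphic function. We continue this function to $\rho=i\infty$ and recover $\iota$ from its expansion there. The complexification is Arnold's construction of complex rotation numbers \cite{Arn83}, developed in \cite{Ris99,Mol01,BG15}. From these works we also take a quasiconformal estimate and the use of conformal welding at infinity. The new ingredients are the marked point given by the pseudo-node and the proof that its motion determines the welding.

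Our rigidity statement is local in $\F$. We do not know whether it holds for two distant systems, or for rational $\kappa$.

Section \ref{sec:setting} contains the definitions, the two global theorems and an explicit example. Section \ref{sec:local} studies the passage near the fold-fold point and proves the local theorem. In Section \ref{sec:measure} we obtain the function $\Theta$, and in Section \ref{sec:complex} we extend it to complex values. Section \ref{sec:proofs} proves the global theorems. The two longer analytic proofs are given in the Appendix.

\section{Filippov systems on the sphere with a generic fold-fold singularity}\label{sec:setting}

Let $S^2=\{x_1^2+x_2^2+y^2=1\}$, $S^\pm=S^2\cap\{\pm y\ge0\}$ and $\s=S^2\cap\{y=0\}$. A Filippov system is a pair $Z=(X,Y)$ of $C^\infty$ vector fields on $S^+$ and $S^-$. We use the $C^\infty$ topology. In coordinates $(x,y)$ near a point of $\s$ we write $X=(X^1,X^2)$, $Y=(Y^1,Y^2)$ and $\det Z=X^1Y^2-X^2Y^1$.

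A point of $\s$ is \emph{crossing} if $X^2Y^2>0$, \emph{sliding} if $X^2<0<Y^2$, and \emph{escaping} if $Y^2<0<X^2$. On the last two regions the sliding vector field is $\det Z/(Y^2-X^2)$. Its zeros are the \emph{pseudo-equilibria}, and they are \emph{hyperbolic} when they are simple. A point of $\s$ is an \emph{invisible fold} of $X$ if $X^2=0$ and $X^1X^2_x<0$, and of $Y$ if $Y^2=0$ and $Y^1Y^2_x>0$.

\begin{defi}
A \emph{$\s$-equivalence} between two systems is a homeomorphism of $S^2$ that preserves $\s$, maps the oriented orbits in the open hemispheres to such orbits, and maps the oriented orbits of the sliding vector field to such orbits. It may exchange the hemispheres. Two systems are \emph{differentiably equivalent} if there is a $\s$-equivalence between them that preserves each hemisphere and restricts to a $C^1$ diffeomorphism of $\s$.
\end{defi}

Suppose that $X$ has no zeros and that its only tangencies with $\s$ are two invisible folds. By the Poincar\'e--Bendixson theorem, every orbit of $X$ in the open hemisphere is an arc with both ends on $\s$. Exchanging the ends defines an orientation reversing involution $\sigma_X$ of $\s$, whose fixed points are the folds. It is smooth and depends smoothly on $X$ (at the folds this follows from the Morse lemma). We define $\sigma_Y$ in the same way, and we call $P=\sigma_Y\circ\sigma_X$ the \emph{return map}.

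\begin{defi}\label{def:F}
The class $\F$ consists of the systems $Z=(X,Y)$ such that:
\begin{enumerate}[(F1)]
\item $X$ and $Y$ have no zeros, and each has exactly two tangencies with $\s$, both invisible folds;
\item $X$ and $Y$ have exactly one common fold $O$, and the other two folds $p_X$, $p_Y$ bound an escaping arc $E$;
\item $O$ is the only fixed point of $P$, and $P''(O)\ne0$;
\item the pseudo-equilibria $q_1,\dots,q_m$ in $E$, ordered from $p_X$ to $p_Y$, are hyperbolic.
\end{enumerate}
\end{defi}

The two arcs of $\s$ adjacent to $O$ are crossing arcs. So $O$ is an invisible fold-fold with $X^1Y^1(O)<0$, and (F3) contains the genericity condition of \cite{BLS18}. Its unfolding is the pseudo-Hopf bifurcation. A system near $Z\in\F$ has folds $T_X$, $T_Y$ near $O$, and it belongs to $\F$ exactly when $T_X=T_Y$. Hence $\F$ is a submanifold of codimension one, and the one-parameter families that cross it transversally form an open set.

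\begin{defi}
An \emph{unfolding} of $Z\in\F$ is a germ at $\alpha=0$ of a smooth family $Z^\alpha$ with $Z^0=Z$ and $\frac{d}{d\alpha}(T_Y-T_X)|_{\alpha=0}\ne0$. Two unfoldings $Z^\alpha$, $\tilde Z^\alpha$ are \emph{weakly equivalent} if there is a germ of homeomorphism $\beta$ of $(\R,0)$ such that $Z^\alpha$ is $\s$-equivalent to $\tilde Z^{\beta(\alpha)}$ for every small $\alpha$. An unfolding is \emph{structurally stable} if it is weakly equivalent to all nearby unfoldings of systems in $\F$.
\end{defi}

The orbits of $X$ and $Y$ through $O$ are graphs with second derivatives $-k_X<0$ and $k_Y>0$, where $k_X=-X^2_x/X^1(O)$ and $k_Y=Y^2_x/Y^1(O)$. We set
\begin{equation}\label{eq:kappa}
\kappa(Z)=\frac{k_Y}{k_X+k_Y}=\frac{X^1Y^2_x}{(\det Z)_x}(O)\in(0,1).
\end{equation}

\begin{theo}\label{thm:main}
Let $Z_0\in\F$ with $\kappa(Z_0)\neq1/2$. There is a neighborhood $\U$ of $Z_0$ in $\F$ with the following property. If $Z,\tilde Z\in\U$ have weakly equivalent unfoldings, then $\kappa(Z)=\kappa(\tilde Z)$. If this number is irrational, then $Z$ and $\tilde Z$ are differentiably equivalent.
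\end{theo}

\subsection{The functional invariant}

We now describe the classes of differentiable equivalence. Take a coordinate $x$ on $\s$ near $O$ in which $\sigma_X(x)=-x$. It is obtained from any coordinate $x'$ as $(x'-\sigma_X(x'))/2$. Choose its sign, and with it the orientation of $\s$, so that $P(x)=x+\mu x^2+\Oo(x^3)$ with $\mu>0$. Write the displacement as a smooth function of the midpoint:
\begin{equation}\label{eq:mid}
P(x)-x=d\Big(\frac{x+P(x)}2\Big).
\end{equation}
Since $\sigma_X\circ P\circ\sigma_X=P^{-1}$, the map $P$ sends $-P(x)$ to $-x$. Therefore $d$ is even, and $d(z)=\mu z^2+\Oo(z^4)$. Let
\[
\I=\{\iota\in C^\infty(\R):\ \iota'<0,\ \ \iota\circ\iota=\id,\ \ \iota(0)=0,\ \ \iota(t+1)=\iota(t)-1\},
\]
with the topology of uniform convergence of all derivatives. This space is infinite dimensional: it contains $h^{-1}\circ(-h)$ for every diffeomorphism $h$ that fixes $0$ and commutes with $t\mapsto t+1$.

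\begin{lemma}\label{lem:time}
For $Z\in\F$ there is a unique smooth diffeomorphism $t:\s\setminus\{O\}\to\R$ such that $t\circ P=t+1$, $t(p_X)=0$ and
\begin{equation}\label{eq:time}
t(x)=-\frac1{\mu x}+\mathrm{const}+\Oo(x),\qquad t'(x)=\frac{1+\Oo(x)}{\mu x^2}\qquad\text{as }x\to0^-.
\end{equation}
The function $\iota_Z=t\circ\sigma_X\circ t^{-1}$ belongs to $\I$ and depends continuously on $Z$. In the coordinate $t$, the involution $\sigma_Y$ is $\iota_Z+1$.
\end{lemma}

\begin{proof}
Put $w=-1/(\mu x)$ and let $z$ be the midpoint in \eqref{eq:mid}. Then
\[
w(P(x))-w(x)=\frac{d(z)}{\mu\,(z^2-d(z)^2/4)}=1+\Oo(x^2),
\]
and this function of $x$ is smooth at $0$. So, in the coordinate $w$, we have $P(w)=w+1+b(w)$ with $b^{(j)}(w)=\Oo(w^{-2-j})$ as $w\to+\infty$, locally uniformly in $Z$. The products $(P^n)'=\prod_{k<n}(1+b'\circ P^k)$ converge, and by induction on the order so do their derivatives. Hence $P^n(w)-n$ converges with all derivatives, locally uniformly in $Z$. The limit is $w+\Oo(1/w)$, its derivative is $1+\Oo(w^{-2})$, and it conjugates $P$ to the translation by $1$.

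By (F3), every orbit of $P$ in $\s\setminus\{O\}$ tends to $O$ from the side $x<0$. So the limit extends to $\s\setminus\{O\}$, and we subtract its value at $p_X$. The difference of two such functions is $P$-invariant and has a limit as $x\to0^-$, which gives uniqueness. The other assertions follow from $\sigma_X\circ P=P^{-1}\circ\sigma_X$ and $\sigma_Y=P\circ\sigma_X$.
\end{proof}

The fixed point $t(p_Y)$ of $\iota_Z+1$ lies in $(0,1)$, and $E=\{0<t<t(p_Y)\}$. So $X^2>0$ exactly for $t>0$, and $Y^2<0$ exactly for $t<t(p_Y)$. At $p_X$ and $p_Y$ the sliding vector field equals $X$ and $Y$ respectively, and it points out of $E$. In particular $m\ge1$.

\begin{lemma}\label{lem:diff}
Two systems $Z,\tilde Z\in\F$ are differentiably equivalent if and only if $\iota_Z=\iota_{\tilde Z}$, $m=\tilde m$ and $t(q_j)=\tilde t(\tilde q_j)$ for all $j$.
\end{lemma}

\begin{proof}
Let $g$ be the restriction to $\s$ of a differentiable equivalence. It conjugates $\sigma_X,\sigma_Y$ to $\sigma_{\tilde X},\sigma_{\tilde Y}$, so $H=\tilde t\circ g\circ t^{-1}$ fixes $0$ and commutes with the translation by $1$. By \eqref{eq:time}, the periodic function $H'$ has a limit at $+\infty$. Hence $H=\id$, and the conditions follow.

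Conversely, put $g=\tilde t^{-1}\circ t$ and $g(O)=\tilde O$. This map conjugates the involutions and is smooth away from $O$. By \eqref{eq:time}, $g(x)/x$ and $g'(x)$ tend to $\mu/\tilde\mu$ as $x\to0^-$. Since $g$ is odd, it is a $C^1$ diffeomorphism. Extend it to $S^\pm$ by sending each orbit arc, proportionally in time, to the arc with the corresponding ends. By the signs found above, this preserves the direction of the arcs. It also preserves the direction of the sliding motion, which points out of $E$ at $p_X$ and changes at each $q_j$.
\end{proof}

\begin{theo}\label{thm:moduli}
Let $Z^\alpha$ be an unfolding of $Z\in\F$, with $\kappa(Z)\ne1/2$.
\begin{enumerate}[(a)]
\item For every $(\kappa',\iota')\in(0,1)\times\I$ close to $(\kappa(Z),\iota_Z)$ there is an unfolding, close to $Z^\alpha$, of a system $Z'\in\F$ with $\kappa(Z')=\kappa'$ and $\iota_{Z'}=\iota'$. Those with $\kappa'$ irrational are pairwise not weakly equivalent.
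\item There is an unfolding of the same system $Z$, with the same Taylor series in $\alpha$ as $Z^\alpha$, that is not weakly equivalent to $Z^\alpha$.
\end{enumerate}
Moreover, no unfolding of any system in $\F$ is structurally stable.
\end{theo}

\begin{exmp}[A system in $\F$ for each value of $\kappa$]
For $a,b>0$ consider, on $S^+$ and $S^-$ respectively,
\[
H_+=\frac{x_1}{1+ay},\qquad H_-=\frac{x_1-x_2}{2-x_1-x_2-by}.
\]
Let $X$ and $Y$ be their Hamiltonian vector fields for the area form, with signs chosen so that the arc $E=\s\cap\{x_1<0<x_2\}$ is escaping. The level curves are plane sections. We have $|H_\pm|\le1$ on $S^\pm$, with equality only at $O=(1,0,0)$ and $p_X=(-1,0,0)$ for $H_+$, and at $O$ and $p_Y=(0,1,0)$ for $H_-$. The planes of the levels in $(-1,1)$ cut $\s$ in two points. The planes of the levels $\pm1$ are tangent to $\s$ but not to $S^2$. This gives (F1) and (F2).

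The maps $\sigma_X$ and $\sigma_Y$ are projective involutions of the circle with one common fixed point. So $P$ is a parabolic M\"obius map, (F3) holds, and $\iota_Z(t)=-t$. On $E$ write $(x_1,x_2)=(\cos\phi,\sin\phi)$, with $\pi/2<\phi<\pi$. The slopes $dy/d\phi$ of $X$ and $Y$ are
\[
-\frac{\tan\phi}{a}\qquad\text{and}\qquad\frac{2(1-\cos\phi-\sin\phi)}{b(\sin\phi-\cos\phi)} .
\]
The first decreases from $+\infty$ to $0$ with negative derivative, and the second increases from $0$. Hence $E$ contains one pseudo-equilibrium, and it is hyperbolic. Finally $k_X=1/a$ and $k_Y=2/b$, so $\kappa=2a/(2a+b)$.
\end{exmp}

\begin{rem}
The space $\F$ has a countable base. Theorem \ref{thm:main} therefore has a consequence on all of $\F$: the systems with irrational $\kappa$ that have an unfolding in a given weak class belong to at most countably many classes of differentiable equivalence.
\end{rem}

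\begin{rem}
Stereographic projection from a crossing point turns these systems into Filippov systems on $\R^2$ with a straight discontinuity line. An equivalence of the planar systems extends to the sphere and, by continuity, still conjugates the involutions. So the same invariants appear in the plane.
\end{rem}

\section{The unfolding near the fold-fold point}\label{sec:local}

This section is local. Here $Z^\alpha$ is a transversal unfolding of any invisible fold-fold point $O$ with $X^1Y^1(O)<0$ and $P''(O)\ne0$. The function $t$ of Lemma \ref{lem:time} is then defined for small $x<0$, up to a constant.

We choose the coordinate $x$, depending smoothly on $\alpha$, so that $\sigma_{X^\alpha}(x)=-x$ and $\mu>0$. Then $T_X=0$, and we take $\alpha=2T_Y$ as the parameter. The return map satisfies $P_\alpha(-\alpha/2)=\alpha/2$. Thus \eqref{eq:mid} holds for $P_\alpha$ with an even function
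\begin{equation}\label{eq:dalpha}
d_\alpha(z)=\alpha+z^2\mu_\alpha(z),\qquad\mu_0(0)=\mu,
\end{equation}
where $\mu_\alpha(z)$ is smooth. So $P_\alpha$ has fixed points near $O$ for $\alpha\le0$ and none for $\alpha>0$.

For $\alpha>0$ the arc $(T_X,T_Y)=(0,\alpha/2)$ is sliding or escaping. On it the slopes of $X^\alpha$ and $Y^\alpha$ are $-k_Xx\,(1+\Oo(\alpha))$ and $k_Y(x-\alpha/2)(1+\Oo(\alpha))$. It contains exactly one pseudo-equilibrium, namely
\begin{equation}\label{eq:Q}
Q_\alpha=\kappa\alpha/2+\Oo(\alpha^2).
\end{equation}
The next proposition shows that the fundamental interval $[-\alpha/2,\alpha/2]$ of $P_\alpha$, pulled back to a fixed distance from $O$, is asymptotically parametrized by $t$.

\begin{prop}\label{prop:passage}
Let $r_0>0$ be small and let $J\subset(-r_0,0)$ be compact. Then
\[
t\big(P_\alpha^{-k}(\alpha s)\big)-t\big(P_\alpha^{-k}(0)\big)\longrightarrow s\qquad\text{as }\alpha\to0^+,
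\]
uniformly in $|s|\le1/2$ and in the integers $k\geq 0$ for which the backward orbit of $0$ reaches $J$ at time $k$ without leaving $(-r_0,0]$.
\end{prop}

\begin{proof}
By \eqref{eq:dalpha}, for small $\alpha>0$ and $|z|\le2r_0$ we have $|d_\alpha'|\le1$, $(d_\alpha')^2\le Cd_\alpha$ and $|d_\alpha''|\le C$. Hence $|(1/d_\alpha)''|\le C/d_\alpha^2$. The interval $[x,P_\alpha(x)]$ has length $d_\alpha(z)$, where $z$ is its midpoint, and $d_\alpha\ge d_\alpha(z)/2$ on it. The error formula for the midpoint rule gives
\begin{equation}\label{eq:quad}
\Big|\int_x^{P_\alpha(x)}\frac{dz}{d_\alpha(z)}-1\Big|\le C\,(P_\alpha(x)-x).
\end{equation}

Fix a small $r>0$, and put $z_0=P_\alpha^{-k}(0)$ and $z_1=P_\alpha^{-k}(\alpha s)$. Suppose first that $z_0\in[-2r,-r]$. The point $z_1$ lies between $P_\alpha^{-1}(z_0)$ and $P_\alpha(z_0)$, hence in $[-3r,-r/2]$. We sum \eqref{eq:quad} along the two orbits and subtract. The errors telescope, and we get
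\[
\int_{z_0}^{z_1}\frac{dz}{d_\alpha}=\int_0^{\alpha s}\frac{dz}{d_\alpha}+\Oo(r)=s+\Oo(\alpha)+\Oo(r).
\]
On $[-3r,-r/2]$ we have $1/d_\alpha\to1/d_0=1/(\mu z^2)+\Oo(1)$. By \eqref{eq:time}, the left side equals $t(z_1)-t(z_0)+\Oo(r)+o(1)$. Therefore
\begin{equation}\label{eq:err}
t(z_1)-t(z_0)=s+\Oo(r)+o(1)\qquad\text{as }\alpha\to0^+,
\end{equation}
and the constant in $\Oo(r)$ does not depend on $r$.

For general $J$, take $r$ so small that $J\subset(-r_0,-2r)$. The forward orbit of $z_0$ enters $[-2r,-r]$ after a number of steps bounded independently of $\alpha$. Since $P_\alpha\to P_0$ and $t\circ P_0=t+1$, these steps change $t(z_1)-t(z_0)$ by $o(1)$. So \eqref{eq:err} holds again, and $r$ is arbitrary.
\end{proof}

\begin{theo}\label{thm:local}
Let $Z^\alpha$ and $\tilde Z^\alpha$ be two local unfoldings as above. Suppose that they are weakly equivalent through $\s$-equivalences $h_\alpha$, defined on a fixed neighborhood of $O$, with $h_0(O)=\tilde O$ and $(\alpha,z)\mapsto h_\alpha(z)$ continuous. Then $\tilde\kappa=\kappa$ or $\tilde\kappa=1-\kappa$.
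\end{theo}

\begin{proof}
Exchanging the two sides of $\s$ replaces $\tilde\kappa$ by $1-\tilde\kappa$, so we may assume that $h_\alpha$ preserves the sides. Then it conjugates $P_\alpha$ to $\tilde P_{\beta(\alpha)}$. For $\alpha>0$ there are no fixed points, so $\beta(\alpha)>0$, and $h_\alpha$ sends $T_X$ and $Q_\alpha$ to the corresponding points of $\tilde Z^{\beta(\alpha)}$. The map $h_0$ preserves the side $x<0$, which is the one attracted to $O$. For large $t$, the function $H=\tilde t\circ h_0\circ t^{-1}$ satisfies $H(t+1)=H(t)+1$, so $H(t)-t$ is bounded.

Fix a small $z<0$. The first time at which the $P_\alpha$-orbit of $z$ is nonnegative tends to infinity as $\alpha\to0^+$, and it can jump only when the orbit hits $0$. So there are $\alpha_n\to0^+$ and $k_n$ with $P_{\alpha_n}^{-k_n}(0)=z$. By Proposition \ref{prop:passage} and \eqref{eq:Q}, we have $t(P_{\alpha_n}^{-k_n}(Q_{\alpha_n}))\to t(z)+\kappa/2$. Apply $h_{\alpha_n}$ and use the same proposition for the second family. We obtain $H(t+\kappa/2)=H(t)+\tilde\kappa/2$ for all large $t$. As $H(t)-t$ is bounded, $\tilde\kappa=\kappa$.
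\end{proof}

\section{The invariant measure of the return map}\label{sec:measure}

We return to an unfolding $Z^\alpha$ of $Z\in\F$, with the parameter chosen as in Section \ref{sec:local}. For small $\alpha>0$, the signs of $X^2$ and $Y^2$ show that $(T_X,T_Y)$ is the only sliding arc. The only escaping arc is the continuation of $E$, and we keep the names $p_X$ and $q_j$ for the continued points.

The circle diffeomorphism $P_\alpha$ has no fixed points. Its rotation number $\omega(\alpha)\in(0,1)$ is continuous and tends to $0$ as $\alpha\to0^+$. When $\omega(\alpha)$ is irrational, Denjoy's theorem gives a unique invariant probability measure $\nu_\alpha$, without atoms and with full support. By uniqueness, $\nu_\alpha$ is invariant under both involutions. The interval $[-\alpha/2,\alpha/2]$ has measure $\omega(\alpha)$, so the sliding arc has measure $\omega(\alpha)/2$. We define
\begin{equation}\label{eq:inv}
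\Theta_\alpha=\frac{\nu_\alpha([T_X,Q_\alpha])}{\omega(\alpha)},\qquad
\Xi^j_\alpha=\frac{\nu_\alpha([p_X,q_j])}{\omega(\alpha)}.
\end{equation}

A $\s$-equivalence between $Z^\alpha$ and $\tilde Z^{\beta}$, with $\beta$ small, conjugates $P_\alpha$ to $\tilde P_\beta^{\pm1}$. So $\beta>0$, and the equivalence transports the invariant measure, the sliding arc and the pseudo-equilibria. Therefore $\omega(\alpha)=\tilde\omega(\beta)$, and
\begin{equation}\label{eq:alt}
\begin{aligned}
&\Theta_\alpha=\tilde\Theta_\beta\ \text{ and }\ \Xi^j_\alpha=\tilde\Xi^j_\beta\ \text{ for all } j&&\text{if it preserves the hemispheres,}\\
&\Theta_\alpha=\tfrac12-\tilde\Theta_\beta&&\text{if it exchanges them.}
\end{aligned}
\end{equation}

\subsection{The limit family}

Given $\iota\in\I$ and $\kappa\in(0,1)$, put
\[
F=-\iota,\qquad f_\tau=\tau+F,\qquad\tau\in\R.
\]
The maps $f_\tau$ are lifts of circle diffeomorphisms. Their rotation number is continuous and nondecreasing in $\tau$, and it takes each irrational value $\rho$ exactly once, at a point $\tau(\rho)$ (see \cite{Her79}). Let $u_\rho$ be the \emph{normalized conjugacy}, that is, the increasing homeomorphism with
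\[
u_\rho(0)=0,\qquad u_\rho(t+1)=u_\rho(t)+1,\qquad u_\rho\circ f_{\tau(\rho)}=u_\rho+\rho.
\]
We define
\begin{equation}\label{eq:Theta}
\Theta(\rho)=u_\rho\Big(\frac{\tau(\rho)+\kappa}2\Big)-\frac\rho2 .
\end{equation}

Among circle homeomorphisms conjugate to irrational rotations, the normalized conjugacy depends continuously on the map in the uniform topology. Indeed, it is the distribution function of the unique invariant measure, which has no atoms. In particular $\Theta$ is continuous on the irrational numbers.

\begin{prop}\label{prop:limit}
Let $\iota=\iota_Z$ and $\kappa=\kappa(Z)$. Let $\rho$ be irrational, and let $\alpha_n\to0^+$ satisfy $1/\omega(\alpha_n)=\rho+2k_n$ with $k_n\in\mathbb Z$. Then
\[
\Theta_{\alpha_n}\to\Theta(\rho),\qquad\Xi^j_{\alpha_n}\to u_\rho(t(q_j)).
\]
\end{prop}

\begin{proof}
We work on the universal cover of $\s$, with deck transformation $D$, and we lift $P_\alpha$ so that its rotation number is $\omega(\alpha)$. Fix a lift $p$ of $p_X$, and let $T$ be the first lift of $T_X$ to its right. Let $\sigma_p$ and $\sigma_T$ be the lifts of $\sigma_{X^\alpha}$ that fix $p$ and $T$. Both conjugate $P_\alpha$ to its inverse, and $\sigma_T\circ\sigma_p=D$.

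Choose an increasing homeomorphism $t_\alpha$ from the cover to $\R$ with $t_\alpha(p)=0$ and $t_\alpha\circ P_\alpha=t_\alpha+1$. We require that $t_\alpha\to t$ on $[p,P_\alpha(p)]$; for instance, we compose $t$ with an affine map on this interval. Then $t_\alpha\to t$ uniformly on compact subsets of the lift of $\s\setminus\{O\}$ that contains $p$. In the coordinate $t_\alpha$, the map $\sigma_p$ is $\iota+o(1)$, uniformly on $\R$ by periodicity.

Put $s_\alpha=t_\alpha(T)$. By Proposition \ref{prop:passage}, the point near $T$ with $x=\alpha s$ has coordinate $s_\alpha+s+o(1)$, uniformly for $|s|\le1/2$. These points fill a fundamental interval, on which $\sigma_T(x)=-x$. So $\sigma_T$ is $t\mapsto2s_\alpha-t+o(1)$, uniformly on $\R$. By \eqref{eq:Q}, the point $Q_\alpha$ has coordinate $s_\alpha+\kappa/2+o(1)$. The map $D$ becomes
\[
g_\alpha=2s_\alpha+F+o(1).
\]

Let $u^\alpha(t)$ be the signed $\nu_\alpha$-measure of the arc from $p$ to $t_\alpha^{-1}(t)$, divided by $\omega(\alpha)$. This is the normalized conjugacy of $g_\alpha$, whose rotation number is therefore $1/\omega(\alpha)$. The involution $\sigma_{X^\alpha}$ exchanges the two arcs of $\s$ between its fixed points, so $u^\alpha(s_\alpha)=1/(2\omega(\alpha))$.

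Now $g_{\alpha_n}-2k_n$ has rotation number $\rho$. Hence $2s_{\alpha_n}-2k_n\to\tau(\rho)$, and $u^{\alpha_n}\to u_\rho$ uniformly. It follows that
\[
\Theta_{\alpha_n}=u^{\alpha_n}\big(s_{\alpha_n}-k_n+\kappa/2+o(1)\big)-\rho/2\longrightarrow\Theta(\rho),
\]
and $\Xi^j_{\alpha_n}=u^{\alpha_n}(t(q_j)+o(1))\to u_\rho(t(q_j))$.
\end{proof}

Such a sequence $\alpha_n$ exists for every irrational $\rho$, because $1/\omega$ is continuous and tends to infinity. Passing to a subsequence on which the same line of \eqref{eq:alt} holds, we obtain the following.

\begin{corol}\label{cor:alt}
Suppose that $Z,\tilde Z\in\F$ have weakly equivalent unfoldings. Then $m=\tilde m$, and for each irrational $\rho$ at least one of the following holds:
\begin{enumerate}[(i)]
\item $\Theta(\rho)=\tilde\Theta(\rho)$, and $u_\rho(t(q_j))=\tilde u_\rho(\tilde t(\tilde q_j))$ for all $j$;
\item $\Theta(\rho)=\frac12-\tilde\Theta(\rho)$.
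\end{enumerate}
\end{corol}

\section{The limit family for complex values of the parameter}\label{sec:complex}

Our aim is now to recover $\kappa$ and $\iota$ from $\Theta$. We write $\HH$ for the upper half-plane, $\dH$ for its hyperbolic distance of curvature $-1$, and $e(z)=e^{2\pi iz}$. For the standard facts on quasiconformal maps we refer to \cite{AIM09}.

For $\tau\in\HH$ let $S_\tau=\{0\le\Im z\le\Im\tau\}$. Identifying $z$ with $z+1$, and $t\in\R$ with $F(t)+\tau$, turns $S_\tau$ into a complex torus.

\begin{lemma}\label{lem:torus}
For each $\tau\in\HH$ there are a unique number $R(\tau)$ and a unique continuous function $U_\tau$ on $S_\tau$, holomorphic in the interior and with $U_\tau'$ square integrable over a period, such that
\[
U_\tau(0)=0,\qquad U_\tau(z+1)=U_\tau(z)+1,\qquad U_\tau(F(t)+\tau)=U_\tau(t)+R(\tau)\quad(t\in\R).
\]
The functions $R:\HH\to\HH$ and
\[
\theta(\tau)=U_\tau\Big(\frac{\tau+\kappa}2\Big)-\frac{R(\tau)}2
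\]
are holomorphic, with $R(\tau+2)=R(\tau)+2$ and $\theta(\tau+2)=\theta(\tau)$. The function $R$ depends continuously on $\iota$, locally uniformly in $\tau$.
\end{lemma}

\begin{proof}
The map $L(x+iy)=(1-y)x+y(F(x)+\tau)$ is a diffeomorphism of $\{0\le y\le1\}$ onto $S_\tau$. Its Beltrami coefficient is $(a+ib)/(a-ib)$, where $a=1-y+yF'(x)>0$ and $b=F(x)-x+\tau\in\HH$. This coefficient has modulus bounded away from $1$, is holomorphic in $\tau$, and is continuous in $F$.

Extend it to $\C$ with periods $1$ and $i$, and let $M$ be the quasiconformal solution of the Beltrami equation that fixes $0$ and $1$. By uniqueness, $M$ conjugates the two translations to affine maps without fixed points. So $M(z+1)=M(z)+1$ and $M(z+i)=M(z)+R$ for some $R\in\HH$. We take $U_\tau=M\circ L^{-1}$. By the Ahlfors--Bers theorem \cite{AB60}, $M(z)$ is holomorphic in $\tau$ and continuous in the coefficient. This gives the assertions on $R$. It also gives the holomorphy of $\theta$, because the point $L^{-1}((\tau+\kappa)/2)=x_0+i/2$, where $x_0+F(x_0)=\kappa$, does not depend on $\tau$.

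If $U$ is another solution, then $U\circ L$ extends to a continuous $W^{1,2}_{\rm loc}$ solution of the same Beltrami equation. So it equals $\phi\circ M$ with $\phi$ entire. The function $\phi'$ is doubly periodic, hence constant, and the normalization gives $\phi=\id$. The periodicity in $\tau$ follows from uniqueness.
\end{proof}

The number $R(\tau)$ is the complex rotation number. For $F=\id$ we have $U_\tau=\id$ and $R(\tau)=\tau$. The next estimate is the argument of Moldavskis \cite{Mol01}, as presented in \cite{BG15}.

\begin{lemma}\label{lem:qc}
Let $v$ be a $C^1$ diffeomorphism of $\R$ with $v(0)=0$, $v(t+1)=v(t)+1$ and $K^{-1}\le v'\le K$. Suppose that $v\circ(\tau_1+F_1)=(\tau_2+F_2)\circ v$, with $\tau_1,\tau_2$ real. Let $y>0$ and $\sigma\in\HH$. Let $U_1,R_1$ be given by Lemma \ref{lem:torus} for $F_1$ and $\tau_1+iy$, and $U_2,R_2$ for $F_2$ and $\tau_2+\sigma$. Put $K'=Ke^{\dH(iy,\sigma)}$. Then there is a $K'$-quasiconformal map $\Phi$ of $\C$ such that
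\[
\Phi(z+1)=\Phi(z)+1,\qquad\Phi(z+R_1)=\Phi(z)+R_2,\qquad\Phi\big(U_1(x+isy)\big)=U_2(v(x)+s\sigma)
\]
for $x\in\R$ and $0\le s\le1$. Moreover, $\dH(R_1,R_2)\le\log K'$.
\end{lemma}

\begin{proof}
The map $x+isy\mapsto v(x)+s\sigma$ is the composition of $x+iy'\mapsto v(x)+iy'$ with the real-linear map that fixes $1$ and sends $iy$ to $\sigma$. So it is $K'$-quasiconformal. It respects the identifications, and $\Phi$ is the lift of the induced map between the tori. The last inequality is the classical bound for the moduli of two marked tori related by a $K'$-quasiconformal map.
\end{proof}

By periodicity, we can define holomorphic functions on the punctured unit disc by
\[
\hat R\big(e(\tau/2)\big)=e\big(R(\tau)/2\big),\qquad\hat\theta\big(e(\tau/2)\big)=\theta(\tau).
\]
The next two propositions contain the main analytic work. They are proved in Sections \ref{app:weld} and \ref{app:cont}.

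\begin{prop}\label{prop:weld}
Let $\iota\in\I$ and $\kappa\in(0,1)$.
\begin{enumerate}[(a)]
\item The functions $\hat R$ and $\hat\theta$ extend holomorphically to $0$, with $\hat R(0)=0$, $\hat R'(0)\ne0$ and $\hat\theta(0)=\kappa/2$. Thus $\vartheta=\hat\theta\circ\hat R^{-1}$ is a holomorphic germ at $0$, and $\vartheta(0)=\kappa/2$.
\item If $\kappa$ is irrational and the pairs $(\iota,\kappa)$, $(\tilde\iota,\kappa)$ have the same germ $\vartheta$, then $\iota=\tilde\iota$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:cont}
Given $\iota_0\in\I$, there are a neighborhood $\V$ of $\iota_0$ and a compact set $B$ of irrational numbers, of positive measure, with the following property. Let $\iota,\tilde\iota\in\V$ and $\kappa,\tilde\kappa\in(0,1)$. If $\Theta=\tilde\Theta$ on a subset of $B$ of positive measure, then $\vartheta=\tilde\vartheta$. If $\Theta=\frac12-\tilde\Theta$ on such a subset, then $\vartheta=\frac12-\tilde\vartheta$.
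\end{prop}

\section{The rigidity and the moduli of the unfoldings}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:cont} to $\iota_0=\iota_{Z_0}$. Choose $\U$ so small that $\iota_Z\in\V$ for all $Z\in\U$, and that $\kappa-1/2$ keeps a constant nonzero sign on $\U$. Let $Z,\tilde Z\in\U$ have weakly equivalent unfoldings.

Suppose that the closed set $B_2=\{\rho\in B:\Theta(\rho)=\frac12-\tilde\Theta(\rho)\}$ has positive measure. Then $\vartheta=\frac12-\tilde\vartheta$, and evaluation at $0$ gives $\kappa+\tilde\kappa=1$. This contradicts the choice of $\U$. So $B_2$ has measure zero, and alternative (i) of Corollary \ref{cor:alt} holds on $B\setminus B_2$. Hence $\vartheta=\tilde\vartheta$, and in particular $\kappa=\tilde\kappa$.

If $\kappa$ is irrational, Proposition \ref{prop:weld} gives $\iota_Z=\iota_{\tilde Z}$. Then $u_\rho=\tilde u_\rho$, and alternative (i) at any one point of $B\setminus B_2$ gives $t(q_j)=\tilde t(\tilde q_j)$. We conclude by Lemma \ref{lem:diff}.
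\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
(a) Write $\iota=\iota_Z$. The map $\iota\circ\iota'$ commutes with the translation by $1$ and is close to the identity. Using a fixed cut-off function, take a diffeomorphism $\psi$ of $\R$, close to the identity, with $\psi=\id$ on $[0,\infty)$ and $\psi=\iota\circ\iota'$ on $(-\infty,-1]$. The involutions $\psi\circ\iota'\circ\psi^{-1}$ and $\psi\circ(\iota'+1)\circ\psi^{-1}$ agree with $\iota$ and $\iota+1$ for large positive $t$, and hence for large $|t|$. Through the coordinate $t$ they define smooth involutions $\sigma_X',\sigma_Y'$ of $\s$. These are close to $\sigma_X,\sigma_Y$ and equal to them near $O$. The function of Lemma \ref{lem:time} for the new pair is $\psi^{-1}\circ t$, so its invariant is $\iota'$.

In an angular coordinate in which $\sigma_X=-\id$, the map $(\id-\sigma'_X)/2$ conjugates $\sigma_X'$ to $\sigma_X$. It is close to the identity, and equal to it near $O$. Extend its inverse to a diffeomorphism of $S^+$ with the same two properties, and push $X$ forward. The new vector field has involution $\sigma_X'$. Proceed in the same way with $Y$.

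Next, push $Y$ forward by a diffeomorphism of $S^-$ that fixes $\s$ pointwise and equals $(x,y)\mapsto(x,ay)$ near $O$, with $a$ close to $1$. This multiplies $k_Y$ by $a$ and does not change the involution. So we can arrange that $\kappa=\kappa'$. The resulting system $Z'$ is close to $Z$ and belongs to $\F$, and $Z^\alpha+Z'-Z$ is the required unfolding. The last assertion of (a) follows from Theorem \ref{thm:main} and Lemma \ref{lem:diff}.

The change of $\kappa$ just described is also possible when $\kappa(Z)=1/2$. Hence every neighborhood of every unfolding contains two unfoldings that are not weakly equivalent. This proves the final statement of the theorem.

(b) There is an irrational $\rho$ with $\Theta(\rho)\ne1/4$. Otherwise Proposition \ref{prop:cont} would give $\vartheta=\frac12-\vartheta$, and so $\kappa=1/2$.

Let $\chi$ be a cut-off function supported near $q_1$ and equal to $1$ in a smaller neighborhood. Push $X^\alpha$ forward by $(x,y)\mapsto(x+\varepsilon\chi(x,y)y,\,y)$, where $\varepsilon=\pm e^{-1/\alpha}$ for $\alpha>0$ and $\varepsilon=0$ for $\alpha\le0$. The new unfolding $\tilde Z^\alpha$ has the same Taylor series in $\alpha$, the same involutions and the same point $Q_\alpha$. On $\s$, the function $\det Z$ changes by $\varepsilon\chi X^2Y^2$. For the right choice of sign, $q_1$ moves towards $p_X$. Since $\nu_\alpha$ has full support, $\tilde\Xi^1_\alpha<\Xi^1_\alpha$ whenever $\omega(\alpha)$ is irrational.

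Fix a small $\alpha_0>0$. For large $n$, the sets $K_n=\{\alpha\in(0,\alpha_0]:1/\omega(\alpha)=\rho+2n\}$ are compact and nonempty, and they tend to $0$. Let $\alpha_n$ minimize the continuous function $\Xi^1_\alpha$ on $K_n$. If the two unfoldings were weakly equivalent, then $\tilde Z^{\alpha_n}$ would be $\s$-equivalent to $Z^{\beta_n}$ for some $\beta_n\in K_n$. By Proposition \ref{prop:limit}, both $\Theta_{\alpha_n}$ and $\Theta_{\beta_n}$ tend to $\Theta(\rho)\neq1/4$. So, by \eqref{eq:alt}, the equivalence preserves the hemispheres for large $n$. Then $\Xi^1_{\beta_n}=\tilde\Xi^1_{\alpha_n}<\Xi^1_{\alpha_n}$, which contradicts the choice of $\alpha_n$.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:weld}}\label{app:weld}

We use the conformal welding theorem in the following form (see \cite{AIM09}). Let $\chi$ be a smooth orientation reversing diffeomorphism of the unit circle. Then there are conformal maps $W_0,W_\infty$ from the unit disc onto the two sides of a Jordan curve in the Riemann sphere, whose continuous extensions satisfy $W_\infty\circ\chi=W_0$ on the circle. The pair is unique up to a M\"obius transformation.

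Take $\chi(e(t))=e(\iota(t))$, and normalize by $W_0(0)=0$, $W_\infty(0)=\infty$ and $W_0(1)=1$. Since $\chi$ is an involution that fixes $1$, the pair $(1/W_\infty,1/W_0)$ is also a normalized solution. So $W_\infty=1/W_0$. The map $W=W_0$ is bounded and injective on the closed disc, and
\begin{equation}\label{eq:W}
W(0)=0,\qquad W(1)=1,\qquad W(e(\iota(t)))\,W(e(t))=1.
\end{equation}
In particular $W$ determines $\iota$. We write
\[
W(\zeta)=c\zeta\,e^{V(c\zeta)},\qquad c=W'(0),
\]
where $V$ is holomorphic near $0$ and $V(0)=0$. We will express $R$ and $\theta$ in terms of $V$.

\medskip\noindent\emph{Step 1: a linear equation.}
For small $\lambda\in\C$ put $V_\lambda(w)=V(\lambda w)$ and $\psi(w)=we^{V_\lambda(w)}$. On $|w|<5$, the map $\psi=w+\Oo(\lambda)$ is univalent. Let $\mathcal H$ be the Banach space of bounded holomorphic functions on $|w|<3$ that vanish at $0$. For $\phi\in\mathcal H$ define
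\begin{align*}
G(\xi)&=\frac1{2\pi i}\oint_{|\eta|=1/2}\phi(1/\eta)\,\frac{\xi\psi'(\eta)}{\xi\psi(\eta)-1}\,d\eta,&&|\xi|<3/2,\\
(N\phi)(w)&=\frac1{2\pi i}\oint_{|\eta|=1/2}\phi(1/\eta)\Big[\frac{\psi'(\eta)}{\psi(\eta)-\psi(w)}-\frac1{\eta-w}\Big]d\eta-G(\lambda^2\psi(w)),&&|w|<3 .
\end{align*}
The kernel in brackets is holomorphic for $|\eta|,|w|<4$, and it is $\Oo(\lambda)$. Also $G(0)=0$. So $N$ is a linear operator from $\mathcal H$ to the bounded holomorphic functions on $|w|<3$. It is holomorphic in $\lambda$ and has norm $\Oo(\lambda)$. By Cauchy's formula,
\begin{equation}\label{eq:N}
(N\phi)(w)=G(1/\psi(w))+\phi(1/w)-G(\lambda^2\psi(w)),\qquad3/4<|w|<3 .
\end{equation}

For small $\lambda$, the equation
\begin{equation}\label{eq:fix}
\phi=V_\lambda+N\phi-(N\phi)(0)
\end{equation}
has a unique solution $\phi_\lambda\in\mathcal H$. It is holomorphic in $\lambda$, and it is $\Oo(\lambda)$. Put $k(\lambda)=(N\phi_\lambda)(0)=\Oo(\lambda^2)$, and let $G$ now be the function associated with $\phi_\lambda$. By \eqref{eq:N} and \eqref{eq:fix}, for $3/4<|w|<4/3$,
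\begin{equation}\label{eq:neck}
V_\lambda(w)+G(1/\psi(w))-G(\lambda^2\psi(w))=k(\lambda)+\phi_\lambda(w)-\phi_\lambda(1/w).
\end{equation}

\medskip\noindent\emph{Step 2: the uniformization.}
Let $\Im\tau$ be large, and put $\lambda=c\,e(\tau/2)$ and $w=e(z-\tau/2)$. Near the middle line of $S_\tau$ we have $W(e(z))=\lambda\psi(w)$. On the part of $S_\tau$ where $|w|>3/4$, which contains the lower half of the strip, define
\[
2\pi i\,U(z)=\log W(e(z))+G\Big(\frac\lambda{W(e(z))}\Big)-G\big(\lambda W(e(z))\big),
\]
with the branch of the logarithm that vanishes at $z=0$. This is well defined. Indeed, $\lambda W=\Oo(\lambda)$, and $|\lambda/W|<3/2$ on the two boundary lines of the region, hence inside it by the maximum principle. The derivative of $U$ is square integrable over a period, because $W$ is univalent and bounded. We have $U(0)=0$ and $U(z+1)=U(z)+1$. By \eqref{eq:W}, $U(\iota(t))=-U(t)$ for real $t$.

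Near the middle line, \eqref{eq:neck} gives
\[
2\pi i\,U(z)=\log\lambda+k(\lambda)+2\pi i(z-\tau/2)+\phi_\lambda(w)-\phi_\lambda(1/w)
\]
for some branch of $\log\lambda$. Hence $U(z)+U(\tau-z)$ is a constant $R$ there, and the formula $U(z)=R-U(\tau-z)$ extends $U$ to all of $S_\tau$. For real $t$,
\[
U(F(t)+\tau)=R-U(\iota(t))=U(t)+R.
\]
By the uniqueness in Lemma \ref{lem:torus}, $U=U_\tau$ and $R=R(\tau)$. Evaluating at $z=\tau/2$ and at $z=(\tau+\kappa)/2$, we obtain
\begin{equation}\label{eq:exp}
e\big(R(\tau)/2\big)=\lambda e^{k(\lambda)},\qquad
\theta(\tau)=\frac\kappa2+\frac{\phi_\lambda(e^{i\pi\kappa})-\phi_\lambda(e^{-i\pi\kappa})}{2\pi i}.
\end{equation}
This proves (a).

\medskip\noindent\emph{Step 3: comparison of two germs.}
Assume that $\vartheta=\tilde\vartheta$ and that $\kappa$ is irrational. Suppose that $V\ne\tilde V$, say
\[
\tilde V(\zeta)-V(\zeta)=b\,\zeta^n+\Oo(\zeta^{n+1}),\qquad b\ne0,\quad n\ge1.
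\]
For the same value of $\lambda$ we have $\tilde\psi-\psi=\Oo(\lambda^n)$, and so $\|\tilde N-N\|=\Oo(\lambda^n)$. Subtract the two equations \eqref{eq:fix}, and use $\|N\|=\Oo(\lambda)$ and $\tilde\phi_\lambda=\Oo(\lambda)$. This gives
\[
\tilde\phi_\lambda(w)-\phi_\lambda(w)=b\lambda^nw^n+\Oo(\lambda^{n+1}),\qquad\tilde k(\lambda)-k(\lambda)=\Oo(\lambda^{n+1}).
\]
Define $\tilde\lambda$ by $\tilde\lambda e^{\tilde k(\tilde\lambda)}=\lambda e^{k(\lambda)}$. Then $\tilde\lambda-\lambda=\Oo(\lambda^{n+2})$. By \eqref{eq:exp},
\[
0=(\tilde\vartheta-\vartheta)\big(\lambda e^{k(\lambda)}\big)=\frac b\pi\,\sin(\pi n\kappa)\,\lambda^n+\Oo(\lambda^{n+1}).
\]
This is impossible, because $\kappa$ is irrational.

Hence $V=\tilde V$, that is, $\tilde W(\zeta)=W(a\zeta)$ near $0$, with $a=\tilde c/c$. Exchanging the two maps if necessary, we may assume that $|a|\le1$. The identity then holds on the closed disc, and $W(a)=\tilde W(1)=1=W(1)$. By injectivity $a=1$. So $W=\tilde W$, and $\iota=\tilde\iota$. \qed

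\subsection{Proof of Proposition \ref{prop:cont}}\label{app:cont}

We indicate the dependence on $\iota$ by a subscript, and we use the subscript $0$ for $\iota_0$. Fix $\gamma>0$ so small that the compact set
\[
A=\{\rho\in[0,2]:\ |\rho-p/q|\ge\gamma/q^3\ \text{ for all }p\in\mathbb Z,\ q\ge1\}
\]
has positive measure. We need two classical theorems on linearization.
\begin{itemize}
\item A $C^\infty$ circle diffeomorphism with rotation number $\rho\in A$ is $C^\infty$ conjugate to the rotation by $\rho$ (Herman and Yoccoz \cite{Her79,Yoc84}).
\item If, in addition, it is $C^\infty$-close to that rotation, then the normalized conjugacy is $C^1$-close to the identity, uniformly in $\rho\in A$ (the local conjugacy theorem \cite{Mos66,Her79}).
\end{itemize}
Together they show that $(\iota,\rho)\mapsto u_{\iota,\rho}$ is continuous from $\I\times A$ to $C^1$. To see this at $(\iota_0,\rho_0)$, conjugate the nearby maps by $u_{0,\rho_0}$ and apply the local theorem. Note also that $|\tau_\iota(\rho)-\tau_0(\rho)|\le\sup|\iota-\iota_0|$, by the monotonicity of the rotation number.

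\medskip\noindent\emph{Step 1: the function $R$ near the real axis.}
Apply Lemma \ref{lem:qc} with $F_1=\id$, $v=u_{0,\rho}^{-1}$ and $\sigma=iy$. It shows that $\dH(R_0(\tau_0(\rho)+iy),\rho+iy)$ is bounded for $\rho\in A$ and $y>0$. In particular, $R_0(\tau_0(\rho)+iy)\to\rho$ as $y\to0^+$, and its imaginary part is $\Oo(y)$. By the Julia--Carath\'eodory theorem (see \cite{Pom92}), the limit
\[
c(\rho)=\lim_{y\to0^+}\frac{R_0(\tau_0(\rho)+iy)-\rho}{iy}
\]
exists and belongs to $(0,\infty)$. By Egorov's theorem, the convergence is uniform on a compact set $B_0\subset A$ of positive measure. The function $c$ is continuous on $B_0$.

For $\iota$ near $\iota_0$, the conjugacy $u_{\iota,\rho}^{-1}\circ u_{0,\rho}$ is $C^1$-close to the identity, uniformly in $\rho\in A$. By Lemma \ref{lem:qc}, the points $R_\iota(\tau_\iota(\rho)+iy)$ and $R_0(\tau_0(\rho)+iy)$ are then hyperbolically close, uniformly in $\rho\in A$ and $y>0$. Consider the isometries of $\HH$
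\[
a_{\iota,\rho}(w)=\tau_\iota(\rho)+\frac{w-\rho}{c(\rho)}.
\]
We conclude that for every $\delta>0$ there are $y_1>0$ and a neighborhood $\V$ of $\iota_0$ such that
\begin{equation}\label{eq:close}
\dH\big(R_\iota(a_{\iota,\rho}(\rho+iy)),\,\rho+iy\big)\le\delta,\qquad\iota\in\V,\quad\rho\in B_0,\quad0<y\le y_1 .
\end{equation}

\medskip\noindent\emph{Step 2: an inverse of $R$.}
By Montel's theorem and the identity principle, there is $\delta>0$ with the following property. A holomorphic self-map of $\HH$ that moves the points of the segment $[i/2,i]$ by at most $\delta$ moves the points of the hyperbolic disc of center $i$ and radius $2$ by at most $1/10$. We use this $\delta$ in \eqref{eq:close}. For $\rho\in B_0$ let
\[
C_\rho=\{w:\ |\Re w-\rho|<\Im w<y_1\}.
\]
Every $w\in C_\rho$ is at hyperbolic distance less than $1$ from $\rho+i\Im w$. So $R_\iota\circ a_{\iota,\rho}$ moves the points of the closed disc of center $w$ and radius $1$ by at most $1/10$. By the argument principle, the equation $R_\iota(z)=w$ has exactly one solution with $\dH(z,a_{\iota,\rho}(w))<1$. This solution is simple, and it is within distance $1/10$ of $a_{\iota,\rho}(w)$. It defines a holomorphic inverse branch of $R_\iota$ on $C_\rho$.

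Choose a closed interval $J$, of length less than $y_1/4$, such that $B=B_0\cap J$ has positive measure. Take $\rho_*\in B$ and put $w_*=\rho_*+iy_1/2$. This point belongs to $C_\rho$ for all $\rho\in B$. If $J$ is short enough and $\V$ is small enough, the points $a_{\iota,\rho}(w_*)$, with $\iota\in\V$ and $\rho\in B$, are within distance $1/2$ of each other. For a given $\iota$, all the branches then agree near $w_*$, and hence on the convex sets $C_\rho\cap C_{\rho'}$. They define a holomorphic function $z_\iota$ on the domain $\Omega=\bigcup_{\rho\in B}C_\rho$, with $R_\iota(z_\iota(w))=w$. By Hurwitz's theorem, $z_\iota(w_*)\to z_0(w_*)$ as $\iota\to\iota_0$.

\medskip\noindent\emph{Step 3: boundary values.}
Fix $\iota\in\V$ and $\kappa$, and omit the subscript $\iota$. We claim that
\begin{equation}\label{eq:bv}
\theta(z(w_n))\to\Theta(\rho)\qquad\text{whenever }w_n\in\Omega\text{ and }w_n\to\rho\in B.
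\end{equation}
Take $\rho_n\in B$ with $w_n\in C_{\rho_n}$, so that $\rho_n\to\rho$. Write $z(w_n)=\tau(\rho_n)+\sigma_n$ and put $y_n=\Im w_n/c(\rho_n)$. Then $y_n\to0$ and $\dH(iy_n,\sigma_n)\le2$. Apply Lemma \ref{lem:qc} with $F_1=\id$, $\tau_1=\rho_n$ and $v=u_{\rho_n}^{-1}$. We get uniformly quasiconformal maps $\Phi_n$ with
\[
\Phi_n(0)=0,\qquad\Phi_n(z+1)=\Phi_n(z)+1,\qquad\Phi_n(z+\rho_n+iy_n)=\Phi_n(z)+w_n,
\]
and, taking $s=1/2$ in that lemma,
\[
\theta(z(w_n))=\Phi_n\Big(u_{\rho_n}\Big(\frac{\tau(\rho_n)+\kappa}2\Big)+\frac{iy_n}2\Big)-\frac{w_n}2 .
\]
The sequence $\Phi_n$ is relatively compact for locally uniform convergence. Any limit fixes $0$ and commutes with the translations by $1$ and by $\rho$. Since $\rho$ is irrational, the limit is the identity on $\R$. Comparison with \eqref{eq:Theta} proves \eqref{eq:bv}.

\medskip\noindent\emph{Step 4: uniqueness and continuation.}
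Suppose that $\Theta=\tilde\Theta$ on a subset $B'\subset B$ of positive measure, which we may take compact. The function $\Delta=\theta\circ z_\iota-\tilde\theta\circ z_{\tilde\iota}$ is holomorphic on $\Omega$. By \eqref{eq:bv}, it extends continuously to $\Omega\cup B'$, with value $0$ on $B'$. The set
\[
\Omega'=\{w:\ 2\operatorname{dist}(\Re w,B')<\Im w<y_1/2\}
\]
is a Jordan domain with rectifiable boundary. This boundary contains $B'$, and $\overline{\Omega'}\subset\Omega\cup B'$. By the theorem of F.\ and M.\ Riesz (see \cite{Pom92}), a holomorphic function on such a domain, continuous on the closure and vanishing on a boundary set of positive length, is identically zero. So $\Delta=0$ on $\Omega'$, and hence on $\Omega$. Therefore
\begin{equation}\label{eq:id}
\hat\theta\circ\hat R_\iota^{-1}=\hat{\tilde\theta}\circ\hat R_{\tilde\iota}^{-1}\qquad\text{near }e(w_*/2),
\end{equation}
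for the inverse branches given by $z_\iota$ and $z_{\tilde\iota}$.

It remains to carry this identity to the origin. The points $e(z_0(w_*)/2)$ and $0$ are not critical for $\hat R_0$, by Step 2 and Proposition \ref{prop:weld}(a). Join them by a path $\Gamma$ in the unit disc that avoids the discrete set of critical points of $\hat R_0$. This path depends only on $\iota_0$. The functions $\hat R_\iota$ are bounded by $1$ and, by Lemma \ref{lem:torus}, they converge to $\hat R_0$ locally uniformly in the disc as $\iota\to\iota_0$.

Cover $\Gamma$ by finitely many small discs on whose doubles $\hat R_0$ is univalent, and shrink $\V$ for the last time. By Hurwitz's theorem, for every $\iota\in\V$ the inverse branch of $\hat R_\iota$ in \eqref{eq:id} continues along the path $\hat R_0\circ\Gamma$, with values close to $\Gamma$. Since $\hat R_\iota(0)=0$, it ends at the branch that fixes $0$. The functions $\hat\theta$ and $\hat{\tilde\theta}$ are holomorphic in the whole disc, so \eqref{eq:id} persists along the path. At its end we obtain $\vartheta=\tilde\vartheta$.

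If instead $\Theta=\frac12-\tilde\Theta$ on $B'$, the same argument applies with $\frac12-\tilde\theta$ in place of $\tilde\theta$. \qed

\end{document}
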